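\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erh}{Erd\H{o}s--Hajnal}

\begin{document}

\title{A short proof of polynomial $\chi$-boundedness for $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen showed that graphs with no induced five-vertex path have chromatic
number at most a fixed power of their clique number. We give a short,
self-contained proof, with exponent $500$. The argument does not use the
Erd\H os--Hajnal property of the five-vertex path, which instead follows as a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

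\subsection{Background and the main result}
Throughout, graphs are finite and have no loops or parallel edges. We write
$\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a
graph $G$, and $P_t$ for the path on $t$ vertices. A graph is \emph{$H$-free} if
none of its induced subgraphs is isomorphic to $H$.

Gy\'arf\'as~\cite{gya} bounded the chromatic number of $P_t$-free graphs by an
exponential function of their clique number, and asked for the true order of
growth when $t=5$. For that case, Scott, Seymour, and Spirkl~\cite{sss} obtained
the bound $\omega^{\log_2\omega}$ when $\omega\ge3$, and Nguyen~\cite{ngu} found
the first polynomial bound. Huang and Zhou~\cite{hz} have recently extended
Nguyen's theorem to $P_7$-free graphs. The purpose of this paper is to give a
short proof of Nguyen's theorem, in the following explicit form.

\begin{theorem}\label{thm:p5}
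If $G$ is a $P_5$-free graph, then $\chi(G)\le\omega(G)^{500}$.
\end{theorem}

\subsection{The role of the \erh{} property}
By Theorem~\ref{thm:p5}, a $P_5$-free graph on $n$ vertices has a clique or a
stable set of size at least $n^{1/501}$. The existence of such an exponent is the
\emph{\erh{} property} of $P_5$, a substantial theorem of Nguyen, Scott, and
Seymour~\cite{nss}. The proof in~\cite{ngu} takes that theorem as an input, and
adds a chromatic version of R\"odl's theorem, a decomposition along cutsets, and
two rounds of density increment. The proof in~\cite{hz} takes as an input the
\erh{} property of $P_7$, established in~\cite{hzz,paths}.

Our proof quotes no outside theorem. It needs no result of \erh{} or R\"odl type,
and it has a single density increment. It does borrow ideas
from~\cite{hz,ngu,nss}, and we identify these in the next section.

\section{Preliminaries and outline of the proof}\label{sec:outline}

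Let $[k]:=\{1,\ldots,k\}$. For a set $X$ of vertices of a graph $G$, we
abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. We call
$X$ \emph{connected} if it is nonempty and $G[X]$ is connected, and the
\emph{components} of $X$ are its maximal connected subsets. We often use that
$\chi(X\cup Y)\le\chi(X)+\chi(Y)$, and that $\chi(X)$ is the largest chromatic
number of a component of $X$.

Let $N(v)$ be the set of neighbours of a vertex $v$, and let $N(X)$ be the set of
vertices outside $X$ with a neighbour in $X$. Two disjoint sets are
\emph{anticomplete} if no edge joins them. A vertex $v\notin X$ is
\emph{complete} to $X$ if $X\subseteq N(v)$, and is \emph{mixed} on $X$ if it
lies in $N(X)$ but is not complete to $X$. If $v$ is mixed on a connected set
$X$, then there is an induced path $v\text-y\text-z$ with $y,z\in X$. A
\emph{module} of $G$ is a set on which no vertex of $G$ is mixed. The next two
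facts are standard.

\begin{lemma}\label{lem:mixed}
Let $A_1,A_2$ be anticomplete connected sets in a $P_5$-free graph. Then each
$v\in N(A_1)\cap N(A_2)$ is complete to $A_1$ or to $A_2$.
\end{lemma}
\begin{proof}
Otherwise there are induced paths $v\text-y_i\text-z_i$ with $y_i,z_i\in A_i$ for
$i=1,2$, and together they form an induced $P_5$.
\end{proof}

\begin{lemma}\label{lem:cutset}
Let $Q_1,Q_2$ be anticomplete connected sets in a connected graph $G$. Then there
are a nonempty set $Z$ and distinct components $A_1\supseteq Q_1$ and
$A_2\supseteq Q_2$ of $V(G)\setminus Z$ such that $Z\subseteq N(A_1)\cap N(A_2)$.
\end{lemma}
\begin{proof}
Take a minimal $Z\subseteq V(G)\setminus(Q_1\cup Q_2)$ meeting all paths from
$Q_1$ to $Q_2$.
\end{proof}

By a \emph{minimal counterexample} we mean a connected $P_5$-free graph $G$ that
violates Theorem~\ref{thm:p5} and has the least possible clique number. For such
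a graph we always write
\[w:=\omega(G)\qquad\text{and}\qquad W:=w^{500}.\]
Thus $w\ge2$ and $\chi(G)>W$; and for all $X\subseteq V(G)$ and $y\in(0,1)$,
\begin{equation}\label{eq:ind}
\omega(X)\le yw\quad\Rightarrow\quad\chi(X)\le y^{500}W.
\end{equation}
In particular, for every $k\ge4$, since $2/k\le k^{-1/2}$,
\begin{equation}\label{eq:small}
\omega(X)\le 2w/k\quad\Rightarrow\quad\chi(X)\le k^{-250}W.
\end{equation}
We derive Theorem~\ref{thm:p5} from the following statement.

\begin{theorem}\label{thm:pairs}
Let $G$ be a minimal counterexample, and let $k$ be a power of two with
$2\le k\le 2w$. Then every $X\subseteq V(G)$ with $\chi(X)>(1-1/k)W$ contains two
anticomplete cliques, each of size more than $(1-1/k)w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:p5}, assuming Theorem~\ref{thm:pairs}]
Suppose that there is a minimal counterexample $G$. Apply
Theorem~\ref{thm:pairs} with $X=V(G)$ and $w\le k<2w$ to obtain anticomplete
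cliques $Q_1,Q_2$ of size $w$. Take $Z$ as in Lemma~\ref{lem:cutset}, and let
$z\in Z$. By Lemma~\ref{lem:mixed}, $z$ is complete to $Q_1$ or to $Q_2$, which
gives a clique of size $w+1$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:pairs} has three steps. We describe them now, and
carry them out in Sections~\ref{sec:semi}, \ref{sec:incre}, and~\ref{sec:pairs}
respectively.

\subsection{Semidense blockades}
A \emph{blockade} of \emph{length} $k$ is a sequence $(B_1,\ldots,B_k)$ of
disjoint nonempty vertex sets, called \emph{blocks}. Its \emph{mass} is
$\min_i\chi(B_i)$. For $i<j$, the pair $(B_i,B_j)$ is \emph{$\eps$-dense} if
\[\chi(B_i\setminus N(v))\le\eps\cdot\chi(B_i)\quad\text{for all }v\in B_j.\]
The blockade is \emph{$\eps$-dense} if all these pairs are $\eps$-dense, and
\emph{$\eps$-semidense} if each of them is $\eps$-dense or anticomplete.
Replacing a block by a component with the same chromatic number preserves both
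properties and the mass. So the blocks can always be taken to be connected.

\begin{lemma}\label{lem:semi}
Let $q\ge2$ be an integer, and let $G$ be a $P_5$-free graph with
$\chi(G)\ge q^{10}$. Then $G$ has a $q^{-1}$-semidense blockade of length $q$ and
mass at least $q^{-10}\chi(G)$.
\end{lemma}

Measuring density by chromatic number is Nguyen's idea, and with a much larger
exponent this lemma follows from~\cite[Sections 3, 6, and 7]{ngu}. Our main
simplification is a direct proof of it. We greedily remove minimal connected sets
of a suitable kind, and then pass to a chain or an antichain of these sets under
inclusion. The sets are defined by limiting the induced paths that enter them.
This device goes back to Gy\'arf\'as~\cite{gya}; it is also used, along with its
connection to modules, in~\cite[Sections 2 and 3]{hz}.

\subsection{Density increment}
The second step excludes dense blockades of large mass.

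\begin{lemma}\label{lem:nodense}
Let $G$ be a minimal counterexample, and let $k\ge4$ be an integer. Then $G$ has
no $k^{-5}$-dense blockade of length $k$ and mass at least $k^{-101}W$.
\end{lemma}

We take a longest such blockade, choose candidate sets in its blocks from last to
first, and use them to assemble a clique that is too large. This outline is
shared with Huang and Zhou~\cite[Lemma 4.1]{hz}, and is related
to~\cite[Section 8]{ngu}. Both papers use the \erh{} property to make the
candidates within a block pairwise anticomplete. For us semidense candidates
suffice, because a vertex mixed on many of them reveals a longer dense blockade.
That observation is adapted from~\cite[Lemma 7.1]{nss}.

\subsection{Growing anticomplete cliques}
The case $k=2$ of Theorem~\ref{thm:pairs} is immediate from
Lemmas~\ref{lem:semi} and~\ref{lem:nodense}. To pass from $k/2$ to $k$, we use
Lemma~\ref{lem:nodense} to show that certain cutsets have small chromatic number.
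This step is a streamlined form of Nguyen's argument in~\cite[Section 4]{ngu},
with the decomposition there replaced by the choice of one minimal set.

\section{Semidense blockades via minimal connected sets}\label{sec:semi}

In this section we prove Lemma~\ref{lem:semi}. We start with three lemmas that
hold in every graph. The first produces dense blockades.

\begin{lemma}\label{lem:order}
Let $k\ge1$ be an integer, let $s\ge1$ and $\eps>0$, and let $S$ be a linearly
ordered set of vertices with $\chi(S)\ge2ks$. Suppose that for each $v\in S$, the
set of nonneighbours of $v$ that precede it has chromatic number at most
$\eps s$. Then $S$ contains an $\eps$-dense blockade of length $k$ and mass at
least $s$.
\end{lemma}
\begin{proof}
Adding a vertex raises the chromatic number by at most one. Since
$\chi(S)\ge k\lceil s\rceil$, we can therefore cut off $k$ consecutive intervals
of $S$, each with chromatic number exactly $\lceil s\rceil$. They form the
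required blockade.
\end{proof}

A \emph{peeling} of \emph{length} $n$ is a sequence $((M_j,R_j):j\in[n])$ in
which each $M_j$ is a connected set and
\[\emptyset\ne R_j\subseteq M_j\setminus(M_1\cup\cdots\cup M_{j-1}).\]
The second lemma turns peelings into semidense blockades.

\begin{lemma}\label{lem:chain}
Let $q\ge2$ be an integer and let $p>0$. Suppose that a graph has a peeling
$((M_j,R_j):j\in[q^2])$ such that for every $j$,
\[\chi(R_j)\ge p,\qquad\text{and}\qquad
\chi(R_j\setminus N(x))\le p/q^2\quad\text{for all }x\in N(M_j).\]
Then it has a $q^{-1}$-semidense blockade of length $q$ and mass at least $p/q$.
\end{lemma}
\begin{proof}
For $i<j$ we have $M_j\not\subseteq M_i$, so the $q^2$ sets $M_j$ are distinct.
Hence some $q$ of them form a chain or an antichain under inclusion. Keep only
the corresponding pairs, and renumber them $1,\ldots,q$ in the same order. For
$v\in R_j$, define the \emph{type} of $v$ to be $\{i<j:v\in N(M_i)\}$.

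\begin{claim}\label{claim:type}
Each $R_j$ has a subset $B_j$ with $\chi(B_j)\ge p/q$ whose vertices all have the
same type.
\end{claim}
\begin{subproof}
In the case of a chain, $M_1\subseteq\cdots\subseteq M_q$, so every type in $R_j$
is a final segment of $[j-1]$, possibly empty. There are at most $q$ of these,
and one of them gives $B_j$.

In the case of an antichain, let $I$ be the set of $i<j$ for which $M_i$ meets
$N(M_j)$, and choose $x_i\in M_i\cap N(M_j)$ for each $i\in I$. If
$i\in[j-1]\setminus I$, then $M_i$ is connected, avoids $N(M_j)$, and is not
contained in $M_j$; so it is disjoint from and anticomplete to $M_j$. Let $B_j$
consist of the vertices of $R_j$ adjacent to $x_i$ for all $i\in I$. All these
vertices have type $I$, and $\chi(B_j)\ge p-q\cdot p/q^2\ge p/q$.
\end{subproof}

Now let $i<j$. If $i$ is not in the common type of the vertices of $B_j$, then
$B_j$ is anticomplete to $M_i$ and hence to $B_i$. Otherwise each $v\in B_j$ lies
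in $N(M_i)$, and so $\chi(B_i\setminus N(v))\le p/q^2\le\chi(B_i)/q$. Thus
$(B_1,\ldots,B_q)$ is as required.
\end{proof}

The third lemma constructs peelings.

\begin{lemma}\label{lem:peel}
Let $n\ge1$ be an integer, let $0<a\le b$, and let $Y$ be a vertex set with
$\chi(Y)\ge nb$. Let $\mathcal F$ be a family of connected sets, one of which
contains $Y$. Then either:
\begin{itemize}
\item there is a peeling $((M_j,R_j):j\in[n])$ with $M_j\in\mathcal F$,
$R_j\subseteq Y$, and $\chi(R_j)\ge a$ for all $j$; or
\item there are $M\in\mathcal F$ and $R\subseteq M\cap Y$ with $\chi(R)\ge b$,
such that $\chi(C\cap R)<a$ for every $C\in\mathcal F$ with $C\subsetneq M$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_1:=Y$. For $j=1,\ldots,n$ in turn, given $Y_j$ with
$\chi(Y_j)\ge(n-j+1)b\ge a$, choose $M_j\in\mathcal F$ minimal under inclusion
such that $R_j:=M_j\cap Y_j$ has chromatic number at least $a$. If
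$\chi(R_j)\ge b$, then the second outcome holds for $M_j$ and $R_j$, by
minimality. If not, then $Y_{j+1}:=Y_j\setminus M_j$ has chromatic number at
least $(n-j)b$, and we continue. After $n$ steps we have the first outcome.
\end{proof}

We apply Lemma~\ref{lem:peel} to two families. One consists of connected modules.
The other consists of the \emph{tame} sets: the connected sets $M$ for which
there is no induced path $x\text-u\text-y\text-z$ with $x\notin M$ and
$u,y,z\in M$. The result is Lemma~\ref{lem:semi}, in the following form.

\begin{lemma}\label{lem:semi2}
Let $q\ge2$ be an integer, let $s\ge1$, and let $G$ be a $P_5$-free graph with
$\chi(G)\ge q^{10}s$. Then $G$ has a $q^{-1}$-semidense blockade of length $q$
and mass at least $s$.
\end{lemma}
\begin{proof}
Suppose that there is no such blockade. By passing to a component we may take $G$
to be connected, so that $V(G)$ is tame.

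\begin{claim}\label{claim:tame}
There is a peeling $((T_j,Y_j):j\in[q^2])$ with $T_j$ tame and
$\chi(Y_j)\ge q^5s$ for all $j$.
\end{claim}
\begin{subproof}
Apply Lemma~\ref{lem:peel} to the family of tame sets, with $Y=V(G)$ and
$(n,a,b)=(q^2,q^5s,q^8s)$. Its first outcome is the claim, so suppose that $M,R$
are as in the second.

Let $v\in R$, and let $C$ be a component of $M\setminus(N(v)\cup\{v\})$. We show
that $C$ is tame. Suppose that $x\text-u\text-y\text-z$ is an induced path with
$x\notin C$ and $u,y,z\in C$. Since $M$ is tame, $x\in M$; and since $x\in N(C)$,
it follows that $x\in N(v)$. But then $v\text-x\text-u\text-y\text-z$ is an
induced $P_5$. So $C$ is a tame proper subset of $M$, and therefore
$\chi(C\cap R)<q^5s$.

Hence, for each $v\in R$, the set of nonneighbours of $v$ in $R\setminus\{v\}$
has chromatic number less than $q^5s$. As $\chi(R)\ge q^8s\ge2q\cdot q^6s$,
Lemma~\ref{lem:order} (with any order on $R$) gives a $q^{-1}$-dense blockade of
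length $q$ and mass at least $q^6s$, a contradiction.
\end{subproof}

\begin{claim}\label{claim:module}
Let $T$ be tame, and let $Y\subseteq T$ with $\chi(Y)\ge q^5s$. Then there are a
connected set $M\subseteq T$ and a set $R\subseteq M\cap Y$ such that
$\chi(R)\ge q^3s$, and $\chi(R\setminus N(x))\le qs$ for all $x\in N(M)$.
\end{claim}
\begin{subproof}
Apply Lemma~\ref{lem:peel} to the family of connected modules of $G[T]$, which
includes $T$ itself, with $(n,a,b)=(q^2,qs,q^3s)$. In the first outcome, every
vertex of $T\cap N(M_j)$ is complete to $M_j$. So Lemma~\ref{lem:chain} applies
in the graph $G[T]$ with $p=qs$, and gives a blockade that we have excluded.

Thus there are $M,R$ as in the second outcome. Let $x\in N(M)$. If $x\in T$ then
$x$ is complete to $M$, so assume that $x\notin T$. Let $C$ be a component of
$M\setminus N(x)$; then $C\subsetneq M$. We show that $C$ is a module of $G[T]$.
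Suppose that some $u\in T$ is mixed on $C$, and take an induced path
$u\text-y\text-z$ with $y,z\in C$. Since $M$ is a module of $G[T]$, we have
$u\in M$; and since $u\in N(C)$, it follows that $u\in N(x)$. But then the path
$x\text-u\text-y\text-z$ is induced, although $T$ is tame. So $C$ is a connected
module of $G[T]$, and therefore $\chi(C\cap R)<qs$. As this holds for every $C$,
we obtain $\chi(R\setminus N(x))<qs$.
\end{subproof}

Apply Claim~\ref{claim:module} to each pair $(T_j,Y_j)$ of
Claim~\ref{claim:tame}, obtaining $M_j\subseteq T_j$ and
$R_j\subseteq M_j\cap Y_j$. The pairs $(M_j,R_j)$ again form a peeling, and it
satisfies the hypothesis of Lemma~\ref{lem:chain} with $p=q^3s$. The resulting
blockade has mass at least $q^2s$, a contradiction.
\end{proof}

\section{Density increment in a single round}\label{sec:incre}

This section deduces Lemma~\ref{lem:nodense} from Lemma~\ref{lem:semi}. We recall
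the statement.

\begin{lemma}\label{lem:nodense2}
Let $G$ be a minimal counterexample, and let $k\ge4$ be an integer. Then $G$ has
no $k^{-5}$-dense blockade of length $k$ and mass at least $k^{-101}W$.
\end{lemma}
\begin{proof}
Suppose otherwise, and choose such a blockade $(A_1,\ldots,A_k)$ with $k$ as
large as possible. For any $j\in[k]$ and any set of at most $k^4$ vertices of
$A_{j+1}\cup\cdots\cup A_k$, the set $A_j'$ of their common neighbours in $A_j$
satisfies
\begin{equation}\label{eq:common}
\chi(A_j')\ge(1-k^4\cdot k^{-5})\chi(A_j)\ge k^{-102}W.
\end{equation}
In particular, we can form a clique by choosing one vertex from each of
$A_k,\ldots,A_1$ in turn. So $k\le w$, and $W\ge k^{500}$.

\begin{claim}\label{claim:families}
There are families $\mathcal B_1,\ldots,\mathcal B_k$, where $\mathcal B_j$
consists of $k^3$ subsets of $A_j$, such that for all $j\in[k]$:
\begin{itemize}
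\item each member of $\mathcal B_j$ contains a clique of size more than $2w/k$;
\item each vertex of $G$ is mixed on fewer than $k^2$ members of $\mathcal B_j$;
and
\item each vertex of $\bigcup\mathcal B_j$ has a neighbour in every member of
$\mathcal B_{j+1}\cup\cdots\cup\mathcal B_k$.
\end{itemize}
\end{claim}
\begin{subproof}
We define $\mathcal B_k,\ldots,\mathcal B_1$ in this order. To define
$\mathcal B_j$, pick one vertex from each member of
$\mathcal B_{j+1}\cup\cdots\cup\mathcal B_k$, and let $A_j'$ be the set of common
neighbours in $A_j$ of the picked vertices. At most $k^4$ vertices were picked,
so \eqref{eq:common} gives $\chi(A_j')\ge k^{-102}W\ge k^{100}$. By
Lemma~\ref{lem:semi} with $q=k^{10}$, the set $A_j'$ contains a
$k^{-10}$-semidense blockade of length $k^{10}$ and mass at least $k^{-202}W$,
with connected blocks. Let $\mathcal B_j$ consist of $k^3$ of these blocks.

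The first bullet follows from~\eqref{eq:small}, and the third from the definition
of $A_j'$. If a vertex were mixed on $k^2$ members of $\mathcal B_j$, then no two
of them would be anticomplete, by Lemma~\ref{lem:mixed}. They would thus form a
$(k^2)^{-5}$-dense blockade of length $k^2$ and mass at least $(k^2)^{-101}W$,
contrary to the choice of $k$. So the second bullet holds as well.
\end{subproof}

Starting from $K_0:=\emptyset$, we now construct cliques $K_1,\ldots,K_k$ with
$K_j\subseteq K_{j-1}\cup\bigcup\mathcal B_j$ and $|K_j|>|K_{j-1}|+w/k$. Suppose
that $K_{j-1}$ has been constructed. By the second bullet and averaging, there is
$B\in\mathcal B_j$ on which at most $|K_{j-1}|\cdot k^2/k^3\le w/k$ vertices of
$K_{j-1}$ are mixed. By the third bullet, all other vertices of $K_{j-1}$ are
complete to $B$. Obtain $K_j$ from $K_{j-1}$ by deleting the mixed vertices and
adding a clique of size more than $2w/k$ from $B$. In the end $|K_k|>w$, a
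contradiction.
\end{proof}

\section{Growing anticomplete pairs of cliques}\label{sec:pairs}

It remains to prove Theorem~\ref{thm:pairs}, which reads as follows.

\begin{theorem}\label{thm:pairs2}
Let $G$ be a minimal counterexample, and let $k$ be a power of two with
$2\le k\le 2w$. Then every $X\subseteq V(G)$ with $\chi(X)>(1-1/k)W$ contains two
anticomplete cliques, each of size more than $(1-1/k)w$.
\end{theorem}
\begin{proof}
We use induction on $k$. First let $k=2$, so that $\chi(X)>W/2\ge2^{499}$. By
Lemma~\ref{lem:semi} with $q=4^5$, the set $X$ contains a $4^{-5}$-semidense
blockade of length four and mass at least $4^{-51}W$. It is not $4^{-5}$-dense,
by Lemma~\ref{lem:nodense}; so two of its blocks are anticomplete.
By~\eqref{eq:ind}, each of them contains a clique of size more than $w/2$.

Now let $k\ge4$, and suppose that the statement holds for $k/2$ but fails for $k$
and $X$. From here on, all sets and neighbourhoods are taken in $G[X]$. Call a
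set $S$ \emph{large} if $\omega(S)>(1-2/k)w$, and \emph{huge} if
$\omega(S)>(1-1/k)w$. Thus no two huge sets are anticomplete. By~\eqref{eq:ind},
\begin{equation}\label{eq:nothuge}
\chi(S)\le(1-1/k)^{500}W\le(1-3/k)W\quad\text{whenever $S$ is not huge;}
\end{equation}
here we used that $(1-y)^{500}\le1-3y$ for $0\le y\le\frac14$, by convexity.

Say that a connected set $A$ is \emph{guarded} if every vertex of $N(A)$ has a
neighbour in some large connected set that is anticomplete to $A$.

\begin{claim}\label{claim:guard}
If $A$ is large and guarded, then $\chi(N(A))\le W/k$.
\end{claim}
\begin{subproof}
For $v\in N(A)$, let $I(v)$ be the set of large components of
$X\setminus(A\cup N(A))$ in which $v$ has a neighbour. It is nonempty because $A$
is guarded. If $u,v\in N(A)$ are distinct and nonadjacent, then one of
$I(u),I(v)$ contains the other. Indeed, otherwise $u$ has a neighbour $u'$ in a
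member of $I(u)\setminus I(v)$, and $v$ has a neighbour $v'$ in a member of
$I(v)\setminus I(u)$. Adding $u'$ and $v'$ to a shortest path from $u$ to $v$
with interior in $A$ then gives an induced path on at least five vertices.

Order $N(A)$ so that $|I(v)|$ is nonincreasing. Let $v\in N(A)$, and fix
$C\in I(v)$. Every nonneighbour $u$ of $v$ that precedes it satisfies
$I(v)\subseteq I(u)$, and so is complete to $A$ or to $C$ by
Lemma~\ref{lem:mixed}. The set of vertices complete to a given large set has
clique number less than $2w/k$. Hence, by~\eqref{eq:small}, the set of all these
vertices $u$ has chromatic number at most $2k^{-250}W\le k^{-5}s$, where
$s:=k^{-3}W$. Note that $s\ge1$, since $k\le2w$. Lemmas~\ref{lem:order}
and~\ref{lem:nodense} now imply that $\chi(N(A))<2ks\le W/k$.
\end{subproof}

By~\eqref{eq:nothuge}, some component of $X$ is huge, and it is vacuously
guarded. Let $A$ be a huge guarded set that is minimal under inclusion.
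Claim~\ref{claim:guard} gives $\chi(X\setminus N(A))>(1-2/k)W$. The set $A$ is a
component of $X\setminus N(A)$, and no other component is huge;
so~\eqref{eq:nothuge} yields
\begin{equation}\label{eq:A}
\chi(A)>(1-2/k)W.
\end{equation}

By the induction hypothesis, $A$ contains two anticomplete large cliques.
Lemma~\ref{lem:cutset}, applied to $G[A]$, gives $Z\subseteq A$ and distinct
large components $A_1,A_2$ of $A\setminus Z$ with $Z\subseteq N(A_1)\cap N(A_2)$.
Every component $C$ of $A\setminus Z$ is guarded. To see this, note that
$N(C)\subseteq N(A)\cup Z$. Each vertex of $N(A)$ has a neighbour in a large
connected set anticomplete to $A$, and hence to $C$. Each vertex of $Z$ has
neighbours in both $A_1$ and $A_2$, at least one of which is anticomplete to $C$.

By the minimality of $A$, no component of $A\setminus Z$ is huge, and so
$\chi(A\setminus Z)\le(1-3/k)W$ by~\eqref{eq:nothuge}. Also,
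Claim~\ref{claim:guard} applied to $A_1$ gives $\chi(Z)\le W/k$. Together these
bounds contradict~\eqref{eq:A}. Theorem~\ref{thm:pairs} follows, and with it
Theorem~\ref{thm:p5}.
\end{proof}

\section{Concluding remarks}

We chose the exponent $500$ to keep the arithmetic simple. For comparison, the
constants in~\cite{ngu}, which were not optimised either, lead to an exponent
above $10^{18}$. Choudum, Karthick, and Shalu~\cite{cks} conjectured a quadratic
bound. Such a bound is now known when the five-cycle is excluded as
well~\cite{quad}, but we do not see how to approach it for all $P_5$-free graphs
by the present method.

\begin{thebibliography}{9}

\bibitem{cks}
S.~A. Choudum, T.~Karthick, and M.~A. Shalu.
Perfect coloring and linearly $\chi$-bound $P_6$-free graphs.
\emph{J. Graph Theory}, 54:293--306, 2007.

\bibitem{gya}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
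\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{hz}
S.~Huang and Y.~Zhou.
Polynomial $\chi$-boundedness of $P_7$-free graphs.
arXiv:2612.34094, 2026.

\bibitem{hzz}
S.~Huang, Y.~Zhou, and Y.~Zhou.
The Erd\H{o}s--Hajnal property for paths.
arXiv:2611.01963, 2026.

\bibitem{ngu}
T.~H. Nguyen.
Polynomial $\chi$-boundedness for excluding $P_5$.
arXiv:2512.24907, 2025 (revised 2026).

\bibitem{paths}
T.~H. Nguyen.
Erd\H{o}s--Hajnal for excluding paths.
arXiv:2610.24887, 2026.

\bibitem{nss}
T.~Nguyen, A.~Scott, and P.~Seymour.
Induced subgraph density. VII. The five-vertex path.
arXiv:2312.15333, 2023.

\bibitem{sss}
A.~Scott, P.~Seymour, and S.~Spirkl.
Polynomial bounds for chromatic number. IV. A near-polynomial bound for excluding
the five-vertex path.
\emph{Combinatorica}, 43:845--852, 2023.

\bibitem{quad}
\emph{A quadratic binding function for $(P_5,C_5)$-free graphs}.
Preprint, arXiv:2612.22449, 2026.

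\end{thebibliography}

\end{document}
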